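\documentclass[fleqn]{article}

\usepackage{amssymb, amsmath, amsfonts, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{An elementary proof of biaxial escape in nematics at low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Contreras and Lamy proved that minimizers of the Landau-de Gennes energy in a bounded domain $\Omega\subset\R^3$ have no zeros at low temperature. We give a short proof of their theorem which uses neither harmonic maps nor small-energy regularity. Its main step compares two explicit constants. A Ginzburg-Landau profile $\R^3\to\R^5$ with a zero carries, asymptotically, an energy of at least $\sqrt2\,\pi$ on large spheres, whereas stability allows at most $4\pi/3$. Zeros near $\partial\Omega$ are excluded by Pohozaev's identity and Hopf's lemma.
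\end{abstract}

\section{Introduction}\label{intro}

In the Landau-de Gennes theory, a nematic liquid crystal filling $\Omega\subset\R^3$ is described by a map $Q$ from $\Omega$ into
\begin{equation*}
\mathcal S=\left\{Q\in\R^{3\times3}\colon Q^{\mathsf T}=Q,\ \tr Q=0\right\}.
\end{equation*}
With the product $P\cdot Q=\tr(PQ)$, this is a Euclidean space of dimension five. A tensor is \textit{biaxial} if its eigenvalues are distinct, and \textit{uniaxial} otherwise. The free energy at temperature $T$ is
\begin{equation}\label{F}
\begin{gathered}
F_T(Q)=\int_\Omega\left(\frac L2|\nabla Q|^2+f_T(Q)\right)dx,\\
f_T(Q)=\frac{\alpha(T-T_*)}{2}|Q|^2-\frac b3\tr(Q^3)+\frac c4|Q|^4,
\end{gathered}
\end{equation}
where $L,\alpha,b,c>0$ and $T_*$ are fixed. We also fix a smooth director field $n_b\colon\partial\Omega\to\mathbb S^2$. For $T<T_*$ it determines boundary values that minimize $f_T$:
\begin{equation}\label{bcond}
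Q_{b,T}=s_*\left(n_b\otimes n_b-\frac13I\right),\quad
s_*=\frac{b+\sqrt{b^2+24\alpha(T_*-T)c}}{4c}.
\end{equation}

The topology of $n_b$ may force defects. In the core of a defect the tensor can either vanish (\textit{isotropic melting}) or become strongly biaxial (\textit{biaxial escape}), a mechanism that goes back to Lyuksyutov \cite{Ly}. That melting does not occur at low temperature was proved by Canevari \cite{Ca} for planar domains, and by Contreras and Lamy \cite[Theorem~1.1]{CL} in three dimensions. The purpose of this note is to give a simpler proof of the latter result, in the following form.

\begin{theorem}\label{nomelting}
Let $\Omega\subset\R^3$ be a smooth bounded domain and let $n_b\colon\partial\Omega\to\mathbb S^2$ be smooth. There exist $T_0<T_*$ and $\kappa>0$ such that, for $T<T_0$, every solution $Q_T$ of
\begin{equation*}
\min\left\{F_T(Q)\colon Q\in H^1(\Omega;\mathcal S),\ Q=Q_{b,T}\text{ on }\partial\Omega\right\}
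\end{equation*}
satisfies
\begin{equation*}
\inf_\Omega|Q_T|\geq\kappa s_*>0.
\end{equation*}
\end{theorem}

As in the proof given in \cite{CL}, only the temperature varies, and the constants depend on the fixed data $\Omega,n_b,L,\alpha,b,c,T_*$. The assumption made there that $\Omega$ is simply connected is not needed.

The proof in \cite{CL} passes through three limits. First, the rescaled minimizers converge to a minimizing harmonic map. The interior and boundary regularity of that map \cite{SU82,SU83}, together with the uniform estimates of \cite{MZ}, keeps the zeros away from $\partial\Omega$. Second, a blow-up at a zero produces an entire Ginzburg-Landau minimizer. Third, a blow-down produces an $\mathbb S^4$-valued minimizing harmonic map. This step relies on the strong compactness and uniform convergence results of Millot and Pisante \cite{MP}, which build on work of Lin and Wang. The contradiction then comes from the regularity theorem of Schoen and Uhlenbeck for maps into spheres \cite{SU84}.

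Henao, Majumdar and Pisante \cite{HMP} went on to locate the biaxial regions and to estimate their size. Absence of melting in the related Lyuksyutov regime is due to Dipasquale, Millot and Pisante \cite{DMP}; see also \cite{FWW}. These works also rest on the regularity theory of harmonic maps.

To prove Theorem~\ref{nomelting} we keep the blow-up of \cite{CL} and dispense with the other two limits. We obtain a solution $U$ of the Ginzburg-Landau system which has a zero and is defined either in $\R^3$ or in a half-space. In the first case, writing $e$ for its energy density, two direct computations give
\begin{equation*}
\sqrt2\,\pi\ \leq\ \liminf_{R\to\infty}\int_{\partial B_R}e\ \leq\ \frac43\,\pi,
\end{equation*}
which is impossible. The lower bound comes from integrating along the rays issuing from the zero. The upper bound comes from testing the second variation with the M\"obius vector fields of the unit ball of $\mathcal S$. In the second case, Pohozaev's identity shows that the normal derivative of $U$ vanishes, and this contradicts Hopf's lemma. Apart from Sard's theorem, the only results we quote are the linear elliptic estimates and maximum principles of \cite{GT}.

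Several of these devices have a history. Summing the second variation over the conformal fields of a target sphere is an idea from the theory of harmonic maps \cite{Le,SU84}, and in \cite{SU84} it is combined with Hardy-type radial test functions. Related variations destabilize the radial hedgehog \cite{GM,INSZ,DMP}, and target vector fields composed with the solution are used for the planar Ginzburg-Landau equation in \cite{LZ}. Pohozaev identities up to the boundary are classical in this subject \cite{BBH,MZ}. Our estimate along rays is a weighted form of the Modica-Mortola trick. It uses a weak version of a gradient bound of Smyrnelis \cite{Sm}, which we prove directly. What appears to be new is the pair of explicit estimates in Lemmas~\ref{lower} and~\ref{upper}, and the observation that they are incompatible.

The link with biaxial escape is expressed through the parameter
\begin{equation*}
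\beta(Q)=1-6\frac{(\tr(Q^3))^2}{|Q|^6}\in[0,1],
\end{equation*}
which equals $1$ on the \textit{maximally biaxial} tensors. We call $n_b$ \textit{topologically non-trivial} if $n_b\otimes n_b$ has no continuous extension from $\overline\Omega$ into $\{n\otimes n\colon n\in\mathbb S^2\}$. An example is a field of non-zero degree on the boundary of a ball. As in \cite{CL}, an observation of Canevari \cite{Ca} gives the following consequence.

\begin{corollary}\label{biax}
If $n_b$ is topologically non-trivial and $T<T_0$, then every minimizer $Q_T$ satisfies $\beta(Q_T(x_0))=1$ at some point $x_0\in\Omega$.
\end{corollary}

Section~\ref{sbounds} contains the rescaling and the a priori bounds. The limiting profile is constructed in Section~\ref{sblowup} and ruled out in Section~\ref{sprofile}, which proves Theorem~\ref{nomelting}. Section~\ref{sproofbiax} gives the proof of Corollary~\ref{biax} and two remarks.

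\section{Bounds on minimizing Q-tensors}\label{sbounds}

\subsection{Rescaling}

For $T<T_*$, set
\begin{equation*}
A=\alpha(T_*-T),\quad \sigma=\sqrt{\frac23}\,s_*,\quad \varepsilon=\sqrt{\frac LA},\quad \delta=\frac{b\sigma}{A}.
\end{equation*}
Both $\varepsilon$ and $\delta$ tend to $0$ as $T\to-\infty$. The definition of $s_*$ gives $c\sigma^2=A+b\sigma/\sqrt6$. Hence, up to an additive constant, $F_T(\sigma u)/(L\sigma^2)$ equals
\begin{equation*}
E_T(u)=\int_\Omega\left(\frac12|\nabla u|^2+\frac1{\varepsilon^2}W_\delta(u)\right)dx,
\end{equation*}
where
\begin{equation*}
W_\delta(u)=\frac14(1-|u|^2)^2+\delta\left(\frac{1+3|u|^4}{12\sqrt6}-\frac13\tr(u^3)\right).
\end{equation*}
The inequalities $\sqrt6\,\tr(u^3)\leq|u|^3$ and $4|u|^3\leq1+3|u|^4$ show that $W_\delta\geq0$, and that $u\cdot\nabla W_\delta(u)>0$ when $|u|>1$. Moreover $W_\delta$ vanishes on the unit tensors
\begin{equation*}
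q(n)=\sqrt{\frac32}\left(n\otimes n-\frac13I\right),\quad n\in\mathbb S^2.
\end{equation*}

The map $u_T=Q_T/\sigma$ minimizes $E_T$ with the boundary values $q(n_b)$, which do not depend on $T$. It solves
\begin{equation}\label{EL}
\Delta u_T=\varepsilon^{-2}\nabla W_\delta(u_T),
\end{equation}
the gradient of $W_\delta$ being taken in $\mathcal S$. The right-hand side is cubic in $u_T\in L^6$, so $u_T\in H^2\subset C^0(\overline\Omega)$, and by bootstrapping $u_T\in C^\infty(\overline\Omega)$. Since $\Delta|u_T|^2>0$ wherever $|u_T|>1$, the maximum principle gives
\begin{equation}\label{max}
|u_T|\leq1.
\end{equation}

It is well known that $n_b$ has an extension $n\in H^1(\Omega;\mathbb S^2)$, see \cite{HKL}. To construct one, take a smooth extension $v\colon\overline\Omega\to\R^3$, a regular value $z$ of $v$ with $|z|<1/2$, and $\chi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on $\{|v|\leq1/2\}$. Then $v-\chi z$ has finitely many zeros, all non-degenerate. As $|x|^{-2}$ is locally integrable in $\R^3$, the map $n=(v-\chi z)/|v-\chi z|$ belongs to $H^1$. Comparing $u_T$ with $q(n)$, we get
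\begin{equation}\label{energy}
E_T(u_T)\leq C.
\end{equation}
Here and below, $C$ is independent of $T$.

\subsection{A radial estimate}

We recall Pohozaev's identity. Let $u$ be a smooth solution of $\Delta u=\nabla V(u)$, with energy density $e=\frac12|\nabla u|^2+V(u)$. To a vector field $X$ we associate the field $J_X$ with components
\begin{equation*}
(J_X)_i=e\,X_i-\partial_iu\cdot\partial_Xu,\quad\text{where }\partial_Xu=\sum_kX_k\,\partial_ku.
\end{equation*}
The equation gives
\begin{equation}\label{poho}
\dv J_X=e\dv X-\sum_{i,k}\partial_iX_k\;\partial_iu\cdot\partial_ku.
\end{equation}
In particular, for a point $p$ and $r=|x-p|$,
\begin{equation}\label{pohorad}
\dv J_X=\frac{|\partial_ru|^2+2V(u)}{r}\quad\text{if }X=\frac{x-p}{r}.
\end{equation}
This last field $J_X$ is bounded near $p$, so its singularity makes no contribution in the divergence theorem.

The next lemma is needed only for zeros close to the boundary.

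\begin{lemma}\label{radial}
There is a constant $C$ such that, for all $T<T_*$ and $p\in\partial\Omega$,
\begin{equation*}
\int_\Omega\frac{|\partial_ru_T|^2+2\varepsilon^{-2}W_\delta(u_T)}{r}\,dx\leq C,\quad r=|x-p|.
\end{equation*}
\end{lemma}

\begin{proof}
Write $u=u_T$. Fix a smooth field $Y$ on $\overline\Omega$ which equals the outer unit normal $\nu$ on $\partial\Omega$, and take $X=(x-p)/r+2Y$. On $\partial\Omega$ we have $W_\delta(u)=0$ and $1\leq X\cdot\nu\leq3$, and the tangential part $X_\tau$ has norm at most $1$. Denoting by $\nabla_\tau$ the tangential gradient, we find
\begin{align*}
J_X\cdot\nu&=\frac{X\cdot\nu}{2}\left(|\nabla_\tau u|^2-|\partial_\nu u|^2\right)-\partial_\nu u\cdot\partial_{X_\tau}u\\
&\leq\frac32|\nabla_\tau u|^2-\frac12|\partial_\nu u|^2+|\partial_\nu u|\,|\nabla_\tau u|\leq2|\nabla_\tau u|^2.
\end{align*}
The last quantity depends only on $n_b$, so $\int_\Omega\dv J_X\leq C$. By \eqref{pohorad}, the integral in the statement is $\int_\Omega(\dv J_X-2\dv J_Y)$. Since $|\dv J_Y|\leq Ce$ by \eqref{poho}, the conclusion follows from \eqref{energy}.
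\end{proof}

\section{Blowing up}\label{sblowup}

Suppose from now on that Theorem~\ref{nomelting} is false. Then there are temperatures $T_j\to-\infty$, minimizers $u_j=u_{T_j}$ and points $x_j\in\Omega$ such that $u_j(x_j)\to0$. We write $\varepsilon_j,\delta_j$ for the corresponding parameters, and from now on $r=|x|$.

\begin{lemma}\label{profile}
There exist a domain $D$ and a map $U\in C^\infty(\overline D;\mathcal S)$ satisfying
\begin{equation}\label{GL}
-\Delta U=wU,\quad w:=1-|U|^2\geq0,
\end{equation}
for which one of the following holds.
\begin{itemize}
\item[(a)] $D=\R^3$, $U(0)=0$, and $U$ is stable: for all $\Phi\in C_c^\infty(\R^3;\mathcal S)$,
\begin{equation}\label{stable}
\int_{\R^3}\left(|\nabla\Phi|^2-w|\Phi|^2+2(U\cdot\Phi)^2\right)dx\geq0.
\end{equation}
\item[(b)] $D=\{x_3>0\}$, $U$ equals a constant of norm $1$ on $\partial D$, $U$ vanishes at some point, and
\begin{equation}\label{finite}
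\int_D\frac{|\partial_rU|^2+\frac12w^2}{r}\,dx<\infty.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Along a subsequence, $\dist(x_j,\partial\Omega)/\varepsilon_j$ either tends to infinity or stays bounded. In the first case let $p_j=x_j$. In the second case let $p_j$ be a point of $\partial\Omega$ nearest to $x_j$, and rotate the space variable so that the inner normal at $p_j$ is $(0,0,1)$. Define
\begin{equation*}
U_j(x)=u_j(p_j+\varepsilon_jx),\quad x\in\Omega_j=\varepsilon_j^{-1}(\Omega-p_j).
\end{equation*}
By \eqref{EL} and \eqref{max}, both $U_j$ and $\Delta U_j=\nabla W_{\delta_j}(U_j)$ are uniformly bounded.

In the first case the domains $\Omega_j$ exhaust $\R^3$. In the second case, $\partial\Omega_j$ converges to $\{x_3=0\}$ and, along a subsequence, the boundary values converge to a unit constant; both convergences are smooth on bounded sets. The interior and boundary $L^p$ and Schauder estimates \cite[Chapters~6 and~9]{GT} therefore bound $U_j$ in $C^k(\overline{\Omega_j}\cap B_R)$, for every $k$ and $R$. A subsequence converges locally with all its derivatives, up to the boundary once it is flattened, to a map $U\in C^\infty(\overline D;\mathcal S)$. Since $\delta_j\to0$, this map satisfies \eqref{GL}.

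In the first case $U(0)=0$. Given $\Phi$, minimality implies
\begin{equation*}
\int\left(|\nabla\Phi|^2+\nabla^2W_{\delta_j}(U_j)[\Phi,\Phi]\right)dx\geq0
\end{equation*}
for large $j$, and \eqref{stable} follows in the limit.

In the second case, $U$ vanishes at any limit point of the bounded sequence $(x_j-p_j)/\varepsilon_j$. The integral in Lemma~\ref{radial} is invariant under the change of scale, so
\begin{equation*}
\int_{\Omega_j}\frac{|\partial_rU_j|^2+2W_{\delta_j}(U_j)}{r}\,dx\leq C,
\end{equation*}
and Fatou's lemma gives \eqref{finite}.
\end{proof}

In the rest of the proof we write
\begin{equation*}
e=\frac12|\nabla U|^2+\frac14w^2,\quad S_R=D\cap\partial B_R,\quad m(R)=\int_{S_R}e.
\end{equation*}
Integrating \eqref{pohorad} with $p=0$ over $D\cap B_R$, we obtain in both cases
\begin{equation}\label{mono}
m(R)=\int_{S_R}|\partial_rU|^2+\int_{D\cap B_R}\frac{|\partial_rU|^2+\frac12w^2}{r}\,dx.
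\end{equation}
There is no flux through $\partial D$ in case (b), because $x/r$ is tangent to $\partial D$ and $U$ is constant there.

\section{Ruling out the profile}\label{sprofile}

\subsection{The whole space}

We first bound from below the energy that a zero requires.

\begin{lemma}\label{lower}
If $U$ satisfies \eqref{GL} in $\R^3$ and $U(0)=0$, then
\begin{equation*}
\left(1+\frac{\sqrt2}{R^2}\right)m(R)\geq\sqrt2\,\pi\quad\text{for all }R>0.
\end{equation*}
\end{lemma}

\begin{proof}
We claim that $|U(x)|\leq|x|$. Write the equation as
\begin{equation*}
\left(-\Delta+\tfrac12\right)U=g,\quad g=\left(\tfrac32-|U|^2\right)U,
\end{equation*}
and note that $|g|\leq\max_{0\leq s\leq1}(\frac32-s^2)s=1/\sqrt2$. Since $U$ is bounded, $U=G*g$, where $G(x)=\exp(-|x|/\sqrt2)/(4\pi|x|)$ is the fundamental solution. The function $G$ is even in $x_1$ and decreasing in $|x_1|$, so
\begin{equation*}
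\int_{\R^3}|\partial_1G|=2\int_{\{x_1=0\}}G=\int_0^\infty\exp(-\rho/\sqrt2)\,d\rho=\sqrt2.
\end{equation*}
Thus $|\partial_1U|\leq1$. The same bound holds in every direction, which proves the claim.

Using $r\geq|U|$, we now have
\begin{equation*}
r\left(|\partial_rU|^2+\frac12w^2\right)\geq\sqrt2\,w\,|U|\,|\partial_rU|\geq\sqrt2\,w\,U\cdot\partial_rU=-\frac{\sqrt2}{4}\,\partial_r(w^2).
\end{equation*}
We insert this in \eqref{mono} and integrate in polar coordinates. Since $w(0)=1$ and $w^2\leq4e$,
\begin{equation*}
m(R)\geq\frac{\sqrt2}{4}\int_{\mathbb S^2}\left(1-w(R\omega)^2\right)d\omega\geq\sqrt2\,\pi-\frac{\sqrt2}{R^2}\,m(R),
\end{equation*}
as required.
\end{proof}

Stability gives a bound in the opposite direction. This is the step that uses the dimension of $\mathcal S$.

\begin{lemma}\label{upper}
If $U$ satisfies \eqref{GL} in $\R^3$ and \eqref{stable}, then
\begin{equation}\label{hardy}
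3\int_{\R^3}e\,\varphi^2\,dx\leq4\int_{\R^3}|\nabla\varphi|^2\,dx\quad\text{for all }\varphi\in C_c^\infty(\R^3).
\end{equation}
Consequently, $\liminf_{R\to\infty}m(R)\leq4\pi/3$.
\end{lemma}

\begin{proof}
Let $Z\colon\R^3\to\mathcal S$ be smooth. Taking $\Phi=\varphi Z$ in \eqref{stable} and integrating by parts, we get
\begin{equation}\label{test}
\int\varphi^2\,Z\cdot\mathcal LZ\leq\int|Z|^2|\nabla\varphi|^2,\quad \mathcal LZ:=\Delta Z+wZ-2(U\cdot Z)U.
\end{equation}
For a constant $a\in\mathcal S$, we choose the M\"obius field
\begin{equation*}
Z_a=\mu a-(a\cdot U)U,\quad \mu=\frac{1+|U|^2}{2}.
\end{equation*}
By \eqref{GL}, the three terms of $\mathcal LZ_a$ are
\begin{align*}
\Delta Z_a&=\left(|\nabla U|^2-w|U|^2\right)a+2w(a\cdot U)U-2\sum_i(a\cdot\partial_iU)\,\partial_iU,\\
wZ_a&=w\mu a-w(a\cdot U)U,\\
-2(U\cdot Z_a)U&=-w(a\cdot U)U,
\end{align*}
where we used $\mu-|U|^2=w/2$. Their sum is
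\begin{equation}\label{key}
\mathcal LZ_a=2e\,a-2\sum_i(a\cdot\partial_iU)\,\partial_iU.
\end{equation}

At each point, $M\colon a\mapsto Z_a$ is a symmetric endomorphism of $\mathcal S$ with eigenvalues $\mu,\mu,\mu,\mu,w/2$. We have $0\leq w/2\leq\mu$ and $4\mu+w=3+|U|^2\in[3,4]$. Let $a$ run through an orthonormal basis of $\mathcal S$. From \eqref{key} and $|\nabla U|^2\leq2e$ we obtain
\begin{align*}
\sum_aZ_a\cdot\mathcal LZ_a&=2e\tr M-2\sum_i\partial_iU\cdot M\partial_iU\geq(8\mu+w)e-4\mu e\geq3e,\\
\sum_a|Z_a|^2&=4\mu^2+\frac{w^2}{4}\leq\frac{(4\mu+w)^2}{4}\leq4.
\end{align*}
Summing \eqref{test} over the five fields $Z_a$ proves \eqref{hardy}.

Now take $\varphi=r^{-1/2}\psi(\log r)$ with $\psi\in C_c^\infty(\R)$. Then \eqref{hardy} becomes
\begin{equation*}
3\int_\R m(\exp s)\,\psi(s)^2\,ds\leq16\pi\int_\R\left(\psi'-\frac\psi2\right)^2ds=4\pi\int_\R\left(\psi^2+4(\psi')^2\right)ds.
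\end{equation*}
Choose $\psi(s)=\psi_0(s/k)$, with a fixed non-zero $\psi_0\in C_c^\infty((1,2))$. This gives $3\inf_{R\geq\exp k}m(R)\leq4\pi+O(k^{-2})$, and we let $k\to\infty$.
\end{proof}

Since $\sqrt2>4/3$, Lemmas~\ref{lower} and~\ref{upper} exclude case (a) of Lemma~\ref{profile}.

\subsection{The half-space}

\begin{lemma}\label{half}
Let $D=\{x_3>0\}$ and let $U\in C^\infty(\overline D;\mathcal S)$ satisfy \eqref{GL} and \eqref{finite}. If $U$ equals a constant of norm $1$ on $\partial D$, then $|U|\equiv1$.
\end{lemma}

\begin{proof}
Set $\eta(R)=\int_{S_R}|\partial_rU|^2$. By \eqref{finite} we have $\int_0^\infty\eta(R)\,dR/R<\infty$, so $\eta(R_k)\to0$ for some sequence $R_k\to\infty$. By \eqref{mono} and \eqref{finite}, the sequence $m(R_k)$ is bounded.

For the constant field $X=(0,0,1)$, identity \eqref{poho} reads $\dv J_X=0$. On $\partial D$ we have $e=\frac12|\partial_3U|^2$, so the outward flux density of $J_X$ there is $\frac12|\partial_3U|^2$. Integrating over $D\cap B_R$ and using $x_3\geq0$, we find
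\begin{equation*}
\frac12\int_{\partial D\cap B_R}|\partial_3U|^2=\int_{S_R}\left(\partial_rU\cdot\partial_3U-\frac{x_3}{R}\,e\right)\leq\sqrt{2\,\eta(R)\,m(R)}.
\end{equation*}
Taking $R=R_k\to\infty$ shows that $\partial_3U=0$ on $\partial D$. Hence $w=\partial_3w=0$ on $\partial D$. In $D$ we have $w\geq0$ and
\begin{equation*}
\Delta w=2w|U|^2-2|\nabla U|^2\leq2w.
\end{equation*}
If $w$ were not identically zero, the strong maximum principle would give $w>0$ in $D$, and Hopf's lemma would give $\partial_3w>0$ on $\partial D$ \cite[Theorem~3.5 and Lemma~3.4]{GT}. Therefore $w\equiv0$.
\end{proof}

The profile in case (b) of Lemma~\ref{profile} has a zero, so that case is impossible too. This proves Theorem~\ref{nomelting}.\qed

\section{Proof of Corollary~\ref{biax}}\label{sproofbiax}

We recall Canevari's argument \cite{Ca}. By Theorem~\ref{nomelting}, $\beta(Q_T)$ is defined throughout $\overline\Omega$. Suppose that it never equals $1$. Then $\tr(Q_T^3)=3\det Q_T$ has no zero. It is positive on $\partial\Omega$, and hence on $\overline\Omega$. A traceless symmetric $3\times3$ matrix with positive determinant has exactly one positive eigenvalue, which is simple. The orthogonal projection onto the corresponding eigenline of $Q_T(x)$ therefore depends continuously on $x\in\overline\Omega$. It equals $n_b\otimes n_b$ on $\partial\Omega$, contradicting the non-triviality of $n_b$.\qed

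\medskip

We close with two remarks on the scope of the method. Minimality was used only for the energy bound \eqref{energy} and the sign of the second variation. Theorem~\ref{nomelting} thus holds, with the same proof, for any family of stable critical points satisfying \eqref{bcond} and \eqref{energy}. On the other hand, the argument gives only a positive lower bound for $|u_T|$. It does not recover the uniform convergence $|u_T|\to1$ or the description of the biaxial regions, for which we refer to \cite{HMP}.

\end{document}
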